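# A counting proof of the convergence of Sussmann's product for analytic vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Borgne and Marbach proved that Sussmann's infinite product of flows converges locally to the solution of an analytic control-affine system, for every Hall set. We give a short, self-contained proof of this theorem. The key estimate follows from counting: a Hall tree can be rebuilt from its leaves by repeatedly attaching the smallest piece to another piece. The analysis then reduces to Cauchy's estimate and the Schwarz lemma.

## 1. Introduction

### Setting

Let $X=\{X_1,\dots,X_q\}$ be an alphabet, with $q\ge1$. A *tree* is a letter or an ordered pair $(a,c)$ of trees, called its left and right factors. The length $|b|$ of a tree $b$ is its number of leaves. We write $\operatorname{ad}_a(c)=(a,c)$.

A *Hall set*, in the general sense of Viennot [V], is a totally ordered set $\mathcal B$ of trees that contains $X$ and satisfies:

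- **(H1)** $(a,c)\in\mathcal B$ if and only if $a,c\in\mathcal B$, $a<c$, and either $c\in X$ or $c=(c',c'')$ with $c'\le a$.
- **(H2)** $a<(a,c)$ whenever $(a,c)\in\mathcal B$.

The order need not be compatible with length. Let $\mathcal B_{\le L}$ be the finite set of elements of length at most $L$.

Each $b\in\mathcal B\setminus X$ can be written uniquely as $b=\operatorname{ad}_a^m(h)$ with $m=m(b)\ge1$ maximal. Then $a<h$, and $h$ is a letter or has left factor strictly smaller than $a$. For a control $u\in L^1((0,T);\mathbb R^q)$, Sussmann's coefficients $\xi_b(t)$ are defined by $\xi_b(0)=0$ and

$$
\dot\xi_{X_i}=u_i,\qquad \dot\xi_b=\frac{\xi_a^m}{m!}\,\dot\xi_h .
$$

Equivalently,

$$
\dot\xi_b=\frac{1}{m(b)}\,\xi_a\,\dot\xi_c\qquad\text{for } b=(a,c)\in\mathcal B. \tag{1}
$$

We put $\|u\|=\int_0^T\sum_i|u_i|$.

Let $f_1,\dots,f_q$ be real-analytic vector fields near $0\in\mathbb R^d$, and let $x(t;u,p)$ solve

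$$
\dot x=\sum_i u_i(t)f_i(x),\qquad x(0)=p.
$$

Set $f_{X_i}=f_i$ and $f_{(a,c)}=[f_a,f_c]=Df_c\cdot f_a-Df_a\cdot f_c$. Write $e^g$ for the time-one flow of a vector field $g$. For a finite set $J=\{b_1<\dots<b_k\}\subset\mathcal B$, put

$$
G_J(t,p)=e^{\xi_{b_1}(t)f_{b_1}}\circ\dots\circ e^{\xi_{b_k}(t)f_{b_k}}(p).
$$

*Sussmann's product* is the limit of the net $(G_J)$, where the finite sets $J$ are ordered by inclusion.

### Known results

The Chen series $S(t)$ is the formal series in the noncommuting variables $X_i$ that solves $\dot S=S\sum_i u_iX_i$, $S(0)=1$. Read each tree as an iterated commutator. Sussmann's formal identity says that if $J=\{b_1<\dots<b_k\}$ contains $\mathcal B_{\le L}$, then

$$
S(t)\equiv\exp(\xi_{b_k}(t)\,b_k)\cdots\exp(\xi_{b_1}(t)\,b_1)\quad\text{modulo words of length}>L. \tag{2}
$$

See [S], and see [KS] and [BLM, §2.5] for general Hall sets. This identity is purely algebraic. For completeness, the appendix reproduces its standard proof.

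Sussmann [S] also proved local convergence of the product for linear vector fields. The analytic case is harder because $f_b$ can grow factorially with $|b|$. It was posed in [BLM, Open Problem 135] and solved by Le Borgne and Marbach.

**Theorem 1** ([LM, Theorem 1.1]). *For every Hall set $\mathcal B$ there is $\eta>0$ such that, for all $T>0$, $\|u\|\le\eta$ and $t\in[0,T]$, the net $G_J(t,p)$ is well defined and converges to $x(t;u,p)$, uniformly for $|p|\le\eta$.*

To our knowledge, theirs is the only previous proof. It has three parts.

1. The size of $\xi_bf_b$ is bounded by a weight defined recursively on the tree $b$. This uses a scale of analytic norms and an optimized loss of radius.
2. The weights are summed by following a partition function through Lazard elimination. This uses Lagrange inversion for the Lambert function and a bootstrap on a regularity parameter.
3. Convergence follows from a criterion for infinite products of flows. The limit is identified by a second Lazard elimination, carried out on nonlinear systems with infinitely many vector fields, together with a conjugation lemma and uniform Lipschitz bounds.

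### What is new

We keep from [LM] the idea of bounding each factor by a tree weight and summing over the Hall set. We replace part 2 by a finite count (Lemma 3), which is the main new ingredient. We replace part 3 by one application of the Schwarz lemma, which gives both the convergence and the limit. Part 1 becomes a short induction (Lemma 4). No result of [LM] is used.

The proof gives an explicit statement. Choose $R,M>0$ such that each $f_i$ extends holomorphically to the Euclidean ball $\{z\in\mathbb C^d:|z|<R\}$, with $|f_i|\le M$ there.

**Theorem 2.** *Let $0<\theta<1$, and suppose that $30\,qM\|u\|\le\theta R$ and $|p|\le R/4$. Then, for every Hall set $\mathcal B$ and every $t\in[0,T]$, the solution $x(t;u,p)$ and all the finite products $G_J(t,p)$ are well defined. If $L\ge1$ and $J\supset\mathcal B_{\le L}$, then*

$$
|x(t;u,p)-G_J(t,p)|\le R\,\theta^{L+1}.
$$

Theorem 1 follows by taking $\theta=1/2$ and $\eta=\min\{R/4,\ R/(60qM)\}$.

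## 2. Counting Hall trees

Set $\pi_b=\sigma_b=1$ when $b$ is a letter. For $b=(a,c)\in\mathcal B$, set

$$
\pi_b=|c|\,\pi_a\pi_c,\qquad \sigma_b=m(b)\,\sigma_a\sigma_c .
$$

Thus $\pi_b$ is the product, over the internal vertices of $b$, of the length of the right factor. If $b=\operatorname{ad}_a^m(h)$ with $m=m(b)$, then $\sigma_b=m!\,\sigma_a^m\sigma_h$. The *weight* of $b$ is $w_b=\pi_b/\sigma_b$.

**Lemma 3.** *For every $n\ge1$,*

$$
\sum_{b\in\mathcal B,\ |b|=n}w_b\ \le\ \frac{q^n\,n^{n-1}}{n!}\ \le\ (eq)^n .
$$

The argument is in the spirit of the proofs of Cayley's formula by Prüfer [Pr] and Pitman [Pi]. Treating the smallest tree first is also the principle behind Lazard elimination.

*Proof.* A *numbered tree* is an element of $\mathcal B$ whose leaves carry distinct integers in addition to their letters. Compare numbered trees by the order of $\mathcal B$, and break ties by comparing the least numbers they carry. Call this order $\prec$. It is total on the subtrees of a numbered tree, and on any family of trees carrying disjoint sets of numbers.

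Call a numbered tree *sorted* if each of its subtrees $(a,c)$ satisfies

$$
\text{(i) } a\prec(a,c),\qquad \text{(ii) } a\prec c,\qquad \text{(iii) } c'\prec a\ \text{ if } c=(c',c'').
$$

By (H1) and (H2), these conditions are automatic, except for (iii) when $c'$ and $a$ are copies of the same element of $\mathcal B$.

**Step 1. A tree $b\in\mathcal B$ of length $n$ has exactly $n!/\sigma_b$ sorted numberings by $1,\dots,n$.**

This is clear for letters. Let $b=\operatorname{ad}_a^m(h)$ with $m=m(b)$. A numbering of $b$ is sorted exactly when $h$ and the $m$ copies of $a$ are sorted, and the least numbers of these copies increase from the innermost copy to the outermost. First distribute the numbers among these $m+1$ subtrees, and then number each one. By induction, the count is

$$
\frac{n!}{m!\,(|a|!)^m\,|h|!}\left(\frac{|a|!}{\sigma_a}\right)^m\frac{|h|!}{\sigma_h}=\frac{n!}{\sigma_b}.
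$$

**Step 2. A procedure that builds numbered trees.**

The input is a list of letters $(y_1,\dots,y_n)\in X^n$ and a list of numbers $(\ell_1,\dots,\ell_{n-1})\in\{1,\dots,n\}^{n-1}$. There are $q^nn^{n-1}$ inputs.

Start with $n$ one-leaf *pieces*, the $i$-th carrying the letter $y_i$ and the number $i$. For $j=1,\dots,n-1$, do the following:

> Let $a$ be the $\prec$-smallest piece, and let $c$ be the piece containing the number $\ell_j$. Replace $a$ and $c$ by the single piece $(a,c)$.

If $c$ is the piece $a$ itself, or if $(a,c)\notin\mathcal B$, the procedure stops without output. If all steps succeed, the output is the one remaining piece.

**Step 3. Every sorted tree $b$ numbered by $1,\dots,n$ is the output of at least $\pi_b$ inputs.**

Let $y_i$ be the letter at leaf $i$ of $b$. Suppose that before step $j$ all pieces are subtrees of $b$, as is the case for $j=1$. Prune $b$ by deleting all strict descendants of the roots of the pieces, so that the pieces become the leaves of the pruned tree. Identify each remaining vertex with the subtree of $b$ rooted there, and let $a$ be the $\prec$-smallest remaining vertex.

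- By (i), $a$ is a leaf of the pruned tree, since otherwise its left child would be smaller. So $a$ is the smallest piece. It is not the root, since at least two pieces remain.
- By (ii), $a$ is a left child, since otherwise its sibling would be smaller.
- By (iii), its sibling $c$ is also a piece, since otherwise the left child of $c$ would be a remaining vertex smaller than $a$.

Hence each of the $|c|$ choices of $\ell_j$ in $c$ creates the subtree $(a,c)$ of $b$, and all pieces are again subtrees of $b$. Over the $n-1$ steps, each internal vertex of $b$ is created once. This gives $\pi_b$ inputs with output $b$.

Each input has at most one output, so Steps 1–3 give

$$
\sum_{b\in\mathcal B,\ |b|=n}\frac{n!}{\sigma_b}\,\pi_b\le q^nn^{n-1}.
$$

Finally, $n^{n-1}/n!\le e^n$. ∎

## 3. The size of one factor

We use Nagumo's weighted norms [N]. Let $\rho(z)=R-|z|$, and put

$$
N_b=\sup_{|z|<R}\left(\frac{\rho(z)}{e}\right)^{|b|-1}|f_b(z)|,\qquad U(t)=M\int_0^t\sum_i|u_i| .
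$$

**Lemma 4.** *For all $b\in\mathcal B$ and $t\in[0,T]$, the number $N_b$ is finite and $N_b\,|\xi_b(t)|\le w_b\,U(t)^{|b|}$.*

*Proof.* For letters, $N_b\le M$. Let $b=(a,c)$, with $N_a$ and $N_c$ finite. Fix $z$, and write $\rho=\rho(z)$ and $k=|a|$. On the open ball of radius $\rho/k$ about $z$ we have $|f_a|\le e\,N_a(e/\rho)^{k-1}$. This is trivial for $k=1$, and for $k\ge2$ it follows from $(1-1/k)^{-(k-1)}\le e$. Cauchy's estimate on complex lines through $z$ gives

$$
\|Df_a(z)\|\le |a|\,N_a\,(e/\rho)^{|a|}.
$$

The same holds for $c$. Since $f_b=Df_c\cdot f_a-Df_a\cdot f_c$, we obtain

$$
N_b\le(|a|+|c|)\,N_aN_c=|b|\,N_aN_c. \tag{3}
$$

We now prove by induction that $N_b|\dot\xi_b|\le w_b\frac{d}{dt}U^{|b|}$ almost everywhere. The lemma follows by integration. For letters, this holds because $M|u_i|\le\dot U$. For $b=(a,c)$, equations (1) and (3) give

$$
N_b|\dot\xi_b|
\le\frac{|b|}{m(b)}\,\bigl(N_a|\xi_a|\bigr)\bigl(N_c|\dot\xi_c|\bigr)
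\le\frac{|c|\,w_aw_c}{m(b)}\,|b|\,U^{|b|-1}\dot U
=w_b\frac{d}{dt}U^{|b|}.\qquad∎
$$

## 4. Proof of Theorem 2

Fix $t$, $p$ and $J=\{b_1<\dots<b_k\}$, and write $\xi_b=\xi_b(t)$. On the closed ball $K=\{z\in\mathbb C^d:|z|\le R/2\}$ we have $|f_b|\le N_b(2e/R)^{|b|-1}$. Since $4e^2<30$, Lemmas 3 and 4 give

$$
\sum_{b\in\mathcal B,\ |b|=n}\ \sup_K|\xi_bf_b|
\le\frac R{2e}\left(\frac{2e^2qM\|u\|}{R}\right)^n
\le\frac R{2e}\left(\frac\theta2\right)^n. \tag{4}
$$

We scale the control by a complex number $\lambda$ with $|\lambda|<1/\theta$, and consider

$$
\Phi(\lambda)=x(t;\lambda u,p),\qquad
\Psi(\lambda)=e^{\lambda^{|b_1|}\xi_{b_1}f_{b_1}}\circ\dots\circ e^{\lambda^{|b_k|}\xi_{b_k}f_{b_k}}(p).
$$

**Both maps are holomorphic with values in $K$.** As long as it stays in $K$, the trajectory defining $\Phi(\lambda)$ has length at most $|\lambda|M\|u\|\le R/30$. Likewise, by (4), the successive trajectories defining $\Psi(\lambda)$ have total length at most

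$$
\frac R{2e}\sum_{n\ge1}2^{-n}=\frac{R}{2e}.
$$

Both bounds are less than $R/4$, and $|p|\le R/4$. So all these trajectories exist and stay in the interior of $K$. By holomorphic dependence of solutions on parameters and initial data, $\Phi$ and $\Psi$ are holomorphic. (For $L^1$ controls this follows, as usual, from uniform convergence of the Picard iterates.) At $\lambda=1$ the trajectories are real, and we get $\Phi(1)=x(t;u,p)$ and $\Psi(1)=G_J(t,p)$.

**If $J\supset\mathcal B_{\le L}$, their Taylor series agree through order $L$.** A vector field $g$ acts on functions by $\partial_g\varphi=D\varphi\cdot g$, and $[\partial_f,\partial_g]=\partial_{[f,g]}$. The substitution $X_i\mapsto\lambda\partial_{f_i}$ therefore sends the commutator $b$ to $\lambda^{|b|}\partial_{f_b}$. Given a formal series $P$ in the $X_i$, make this substitution, apply the result to the identity map, and evaluate at $p$. This defines $\langle P\rangle\in\mathbb C^d[[\lambda]]$, whose coefficient of $\lambda^n$ involves only words of length $n$.

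Along the trajectory $x(\cdot)$ with control $\lambda u$, every holomorphic $\varphi$ satisfies

$$
\varphi(x(t))=\varphi(p)+\lambda\sum_i\int_0^tu_i(s)\,(\partial_{f_i}\varphi)(x(s))\,ds.
$$

Iterating this $L+1$ times, starting from $\varphi=\mathrm{id}$, leaves a remainder $O(\lambda^{L+1})$. It shows that the Taylor series of $\Phi$ at $0$ agrees with $\langle S(t)\rangle$ through order $L$.

For flows, we have $\frac d{ds}(\varphi\circ e^{sg})=(\partial_g\varphi)\circ e^{sg}$. Differentiating at $0$ first in $s_1$, then in $s_2$, and so on, shows that $e^{s_1g_1}\circ\dots\circ e^{s_kg_k}(p)$ has Taylor series

$$
\bigl(\exp(s_k\partial_{g_k})\cdots\exp(s_1\partial_{g_1})\,\mathrm{id}\bigr)(p).
$$

Take $g_j=f_{b_j}$ and $s_j=\lambda^{|b_j|}\xi_{b_j}$. The Taylor series of $\Psi$ is then $\langle\exp(\xi_{b_k}b_k)\cdots\exp(\xi_{b_1}b_1)\rangle$. By (2), it also agrees with $\langle S(t)\rangle$ through order $L$.

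**Conclusion.** The map $\Phi-\Psi$ is holomorphic on the disc $|\lambda|<1/\theta$, is bounded by $R$, and vanishes to order at least $L+1$ at $0$. The Schwarz lemma, that is, the maximum principle applied to $(\Phi-\Psi)/\lambda^{L+1}$, gives

$$
|x(t;u,p)-G_J(t,p)|=|\Phi(1)-\Psi(1)|\le R\,\theta^{L+1}.\qquad∎
$$

## Appendix. The formal identity (2)

This is Sussmann's argument. Work in the finite-dimensional algebra of noncommutative polynomials modulo words of length greater than $L$. Trees longer than $L$ vanish there, so we may assume that $J=\mathcal B_{\le L}=\{b_1<\dots<b_k\}$.

Let $Y_j$ consist of those trees among $b_{j+1},\dots,b_k$ that are letters or have their left factor among $b_1,\dots,b_j$. Thus $Y_0=X$ and $Y_k=\varnothing$. Let $1\le j\le k$ and $a=b_j$. By (H2), $a\in Y_{j-1}$. By (H1) and (H2), the elements of $Y_j$ are exactly the trees

$$
\operatorname{ad}_a^m(h),\qquad m\ge0,\quad h\in Y_{j-1}\setminus\{a\},
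$$

of length at most $L$, each listed once. The terms with $m\ge1$ are the elements with left factor $a$, and those with $m=0$ are the others.

Put $S_0=S$ and $S_j=S_{j-1}\exp(-\xi_{b_j}b_j)$. We claim that $\dot S_j=S_j\sum_{b\in Y_j}\dot\xi_b\,b$ almost everywhere. This holds for $j=0$. If it holds for $j-1$, then with $a=b_j$,

$$
\begin{aligned}
\dot S_j
&=S_j\sum_{h\in Y_{j-1}\setminus\{a\}}\dot\xi_h\,\exp(\xi_aa)\,h\,\exp(-\xi_aa)\\
&=S_j\sum_{h\in Y_{j-1}\setminus\{a\}}\ \sum_{m\ge0}\frac{\xi_a^m}{m!}\,\dot\xi_h\operatorname{ad}_a^m(h)
=S_j\sum_{b\in Y_j}\dot\xi_b\,b .
\end{aligned}
$$

Since $Y_k$ is empty, $S_k(t)=S_k(0)=1$, which is (2). ∎
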